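\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\title[MAXIMAL PREDICTABILITY OF LINEAR STOCHASTIC SYSTEMS]{MAXIMAL PREDICTABILITY AND SHARP SINGULAR VALUE ESTIMATES FOR LINEAR STOCHASTIC SYSTEMS}
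\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much information a stationary system $dy=-Ay\,dt+Q^{1/2}dW$ retains about its past, when the eigenvalues of $A$ are fixed and the noise covariance $Q$ varies. Tippett and Chang conjectured that noise of rank one retains the most. We prove this in every dimension and at every lead time (Theorem \ref{main}): the canonical correlations of $y_0$ and $y_t$ are weakly majorized by those of a system with rank-one noise. Outside a discrete set of lead times, no other noise attains the maximal mutual information.

The result rests on a theorem about matrices. For every contraction $T$ with spectrum in the open unit disc, we construct a unital, trace preserving, completely positive map that sends the powers of the compressed shift with the same eigenvalues to the powers of $T$. This extends the classical extremal property of the compressed shift from the operator norm to all unitarily invariant norms. By second quantization, the comparison also holds for the Fokker-Planck propagators.
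\end{abstract}

\maketitle

\section{Introduction}

We consider the stationary solution of the linear stochastic differential equation
\begin{equation}\label{SDE}
 dy_t=-Ay_t\,dt+Q^{1/2}\,dW_t,\qquad y_t\in\R^n,
\end{equation}
driven by a standard Brownian motion $W$. Our hypotheses are:
\begin{itemize}
\item the eigenvalues $\lambda_1,\dots,\lambda_n$ of $A\in\R^{n\times n}$ have positive real parts,
\item $Q\in\R^{n\times n}$ is symmetric and positive semi-definite,
\item $\ker Q$ contains no $A^T$-invariant subspace other than $\{0\}$.
\end{itemize}
Such a pair $(A,Q)$ will be called \emph{admissible}. The noise may be degenerate, and $A$ need not be normal or diagonalizable.

Our aim is to determine how predictable such a system can be, given its eigenvalues. Equation \eqref{SDE} is a standard model of climate variability (see, e.g., \cite{PS}). Its predictability at lead time $t$ is measured by quantities that do not depend on the coordinates, such as the mutual information of $y_0$ and $y_t$ \cite{SG,DT07}. They are functions of the $n$ canonical correlations of these two vectors, and they depend strongly on how the noise is shared among the eigenmodes of $A$. Which noise makes the system least predictable, and which makes it most predictable?

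Tippett and Chang \cite{TC} answered the first question: the minimum occurs when the eigenmodes are forced independently. For the second question they conjectured that the maximum occurs when all modes are forced by one scalar noise, i.e.\ when $\rank Q=1$; see also \cite{DT07,DT09}. The predictability of a \emph{single} linear combination of the variables has since been maximized in \cite{DT}. In operator theory, the corresponding fact is that among all contractions $T$ with given eigenvalues, the compressed shift maximizes the operator norm of $f(T)$ for every holomorphic $f$ \cite{Sa,PY,Ni}. These results control only the extreme canonical correlations, whereas the mutual information involves all of them. To our knowledge the conjecture has remained open for $n\ge4$.

Our main result (Theorem \ref{main}) proves the conjecture in a stronger form: for every $k$, rank-one noise maximizes the sum of the $k$ largest canonical correlations. We also characterize equality for the mutual information. The proof produces a single doubly stochastic map on matrices that carries the extremal system to the given one, at all lead times at once (Theorem \ref{channel}). The map is built from the exterior powers of the transfer function of the system. As a consequence, the compressed shift is extremal in every unitarily invariant norm. Finally, we lift the comparison from the drift matrices to the propagators of the associated Fokker-Planck equations.

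Section \ref{sec2} introduces the measures of predictability and states the conjecture and its solution. Section \ref{sec3} contains the matrix theorems and some applications. The two ingredients of the proof are prepared in Sections \ref{sec4} and \ref{sec5}, and they are combined in Section \ref{sec6}. Section \ref{sec7} treats the Fokker-Planck propagator. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries and main result}\label{sec2}

We write $s(Z)=(s_1(Z),\dots,s_n(Z))$ for the singular values of $Z\in\C^{n\times n}$ in decreasing order. The operator, Hilbert-Schmidt, and trace norms are $\|Z\|$, $\|Z\|_2$, and $\|Z\|_1$.

For finite or summable families $a,b$ of non-negative numbers, the \emph{weak majorization} $a\prec_w b$ means that, for each $k$, the sum of the $k$ largest entries of $a$ does not exceed the corresponding sum for $b$. For vectors of length $n$ it implies
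\begin{equation}\label{convex}
 \sum_j\varphi(a_j)\le\sum_j\varphi(b_j)\qquad\text{for all convex, non-decreasing }\varphi .
\end{equation}
Moreover, $s(Z)\prec_w s(Z')$ holds iff $Z$ is dominated by $Z'$ in every unitarily invariant norm (see \cite[Chapters II and IV]{Bh}).

\subsection{Canonical correlations -- normalized drift}
For an admissible pair, the matrices
$$
 \Sigma_t:=\int_0^te^{-\tau A}Qe^{-\tau A^T}d\tau,\qquad 0<t\le\infty,
$$
are positive definite. Here $\Sigma_t$ is the covariance of $y_t$ given $y_0$. The stationary covariance is $\Sigma:=\Sigma_\infty$, and it solves $A\Sigma+\Sigma A^T=Q$.

As in \cite{DT07,ASS}, we pass to the variable $x_t:=\Sigma^{-1/2}y_t$, whose covariance is the identity. Its drift matrix is
\begin{equation}\label{normalized}
 C:=\Sigma^{-1/2}A\Sigma^{1/2},\qquad\text{with}\quad C+C^T=\Sigma^{-1/2}Q\Sigma^{-1/2}\ge0 .
\end{equation}
Since $\mathbb E[x_tx_0^T]=e^{-tC}$, the \emph{canonical correlations} of $y_0$ and $y_t$ are
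$$
 \rho(t)=(\rho_1(t),\dots,\rho_n(t)):=s\big(e^{-tC}\big).
$$
They lie in $(0,1)$ for $t>0$, because $I-e^{-tC}e^{-tC^T}=\Sigma^{-1/2}\Sigma_t\Sigma^{-1/2}$.

\begin{definition}
The \emph{predictive information}, which is the mutual information of $y_0$ and $y_t$, is
$$
 \cI(t):=\frac12\log\frac{\det\Sigma}{\det\Sigma_t}=-\frac12\sum_{j=1}^n\log\big(1-\rho_j(t)^2\big).
$$
The \emph{Mahalanobis signal} is
$$
 \cS(t):=1-\frac1n\tr\big(\Sigma_t\Sigma^{-1}\big)=\frac1n\sum_{j=1}^n\rho_j(t)^2 .
$$
\end{definition}

\begin{definition}
A \emph{reference system} for $A$ is an admissible pair $(\hat A,\hat Q)$ such that $\hat A$ has the same characteristic polynomial as $A$ and $\rank\hat Q=1$. All quantities belonging to it carry a hat.
\end{definition}

For such a matrix $\hat A$, the pair $(\hat A,bb^T)$ is admissible iff $b$ is a cyclic vector of $\hat A$. Hence the companion matrix always provides a reference system. If $A$ is itself cyclic, for instance if its eigenvalues are distinct, we may take $\hat A=A$.

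\subsection{Bounds in terms of the eigenvalues}
We first collect what is known.

\begin{theorem}\label{known}
Let $(A,Q)$ be admissible and $t>0$.
\begin{enumerate}[(a)]
\item $\big(e^{-t\operatorname{Re}\lambda_j}\big)_{j}\prec_w\rho(t)$, and the two families coincide if $C$ is normal.
\item $\rho_1(t)\le\hat\rho_1(t)$ and $\rho_n(t)\ge\hat\rho_n(t)$.
\end{enumerate}
\end{theorem}

Part (a) is Weyl's majorant theorem. With \eqref{convex} it gives the lower bounds on $\cI$ and $\cS$ from \cite{TC}. Part (b) follows from the operator norm estimate \eqref{classical} below, applied to $e^{-tC}$ and to its inverse. In our notation, the conjectured upper bound reads as follows.

\begin{conjecture}[Tippett and Chang]\label{conj}
For every admissible pair and every $t>0$, we have $\cI(t)\le\hat\cI(t)$ and $\cS(t)\le\hat\cS(t)$.
\end{conjecture}

The product $\rho_1\cdots\rho_n=e^{-t\tr A}$ does not depend on $Q$. Therefore Theorem \ref{known}(b) decides the conjecture for $n\le3$. For the same reason, the inequalities $\rho_j\le\hat\rho_j$ cannot all hold unless $\rho=\hat\rho$.

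\subsection{The sharp upper bound}
We call $t>0$ \emph{resonant} if $t(\lambda_j-\lambda_k)$ is a non-zero integer multiple of $2\pi i$ for some $j,k$. Resonant times form a discrete set, which is empty if the spectrum is real.

\begin{theorem}\label{main}
Let $(A,Q)$ be admissible, let $(\hat A,\hat Q)$ be a reference system for $A$, and let $t>0$.
\begin{enumerate}[(a)]
\item We have $\rho(t)\prec_w\hat\rho(t)$, i.e.,
$$
 \sum_{j=1}^k\rho_j(t)\le\sum_{j=1}^k\hat\rho_j(t),\qquad k=1,\dots,n .
$$
In particular, Conjecture \ref{conj} is true.
\item $\sum_j\rho_j(t)^p\le\sum_j\hat\rho_j(t)^p$ for every $p>0$.
\item If $t$ is not resonant, then
$$
 \cI(t)=\hat\cI(t)\quad\Longleftrightarrow\quad\cS(t)=\hat\cS(t)\quad\Longleftrightarrow\quad\rank Q=1 .
$$
\end{enumerate}
\end{theorem}

Applying (a) to two reference systems shows that $\hat\rho(t)$ depends only on $t$ and on the eigenvalues.

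\begin{remark}
Resonant times must be excluded in (c). If $n=2$ and the eigenvalues are $1\pm i\pi$, then $e^{-C}=-e^{-1}I$ for every $Q$.
\end{remark}

\section{Main result for contractions and applications}\label{sec3}

The Cayley transform turns the normalized drift into a contraction. We formulate the underlying matrix results in that setting, and over $\C$. The open unit disc is denoted by $\D$.

\begin{definition}
A matrix $T\in\C^{n\times n}$ is a \emph{stable contraction} if $\|T\|\le1$ and its eigenvalues lie in $\D$. Its \emph{defect} is
$$\rank(I-T^*T)=\rank(I-TT^*)\ge1 .$$
A \emph{model for $T$} is a stable contraction $M$ of defect one with the same characteristic polynomial as $T$.
\end{definition}

A model exists and is unique up to unitary equivalence. It is the compressed shift of the Blaschke product whose zeros are the eigenvalues of $T$ (see \cite{NF}). Throughout, the functions $f,f_1,\dots,f_r$ are holomorphic near the spectrum of $T$. The classical estimate is
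\begin{equation}\label{classical}
 \|f(T)\|\le\|f(M)\|,
\end{equation}
see \cite{Sa,PY} and \cite[Theorem 3.4]{Ni}. Our proofs do not use it.

\begin{theorem}\label{channel}
Let $T$ be a stable contraction and $M$ a model for $T$. Then there are finitely many matrices $V_a\in\C^{n\times n}$ such that
\begin{equation}\label{kraus}
 \sum_aV_aV_a^*=I\qquad\text{and}\qquad\sum_aV_a^*M^kV_a=T^k\quad\text{for all }k\ge0 .
\end{equation}
Thus the completely positive map $\Phi(Z):=\sum_aV_a^*ZV_a$ is unital and trace preserving, and $\Phi(f(M))=f(T)$ for all $f$.
\end{theorem}

The second condition in \eqref{kraus}, on its own, is contained in the model theory of Sz.-Nagy and Foias \cite{NF}, which represents $T$ as a restriction of $M\oplus\dots\oplus M$. The new point is that the trace can be preserved as well. This gives access to all the singular values.

\begin{theorem}\label{ineq}
Let $T$ be a stable contraction and $M$ a model for $T$. Set $H(Z):=\sum_{l=1}^rf_l(Z)f_l(Z)^*$.
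\begin{enumerate}[(a)]
\item $s(f(T))\prec_w s(f(M))$. Hence \eqref{classical} holds in every unitarily invariant norm.
\item $s(H(T))\prec_w s(H(M))$.
\item $\det H(T)\le\det H(M)$.
\item $\sum_js_j(f(T))^p\le\sum_js_j(f(M))^p$ for every $p>0$.
\item Assume that, on the spectrum of $T$, the function $f$ is injective and $f'$ has no zero. Then $\|f(T)\|_2=\|f(M)\|_2$ iff $T$ has defect one.
\end{enumerate}
\end{theorem}

Theorems \ref{channel}, \ref{ineq}, and \ref{main} are proved, in this order, in Section \ref{sec6}.

\begin{remark}
We leave two further questions open. First, we do not know whether (a) remains true with partial products of singular values in place of partial sums. Second, a drift matrix $A$ without a cyclic vector admits no noise of rank one. Theorem \ref{main} still holds for it and is the best bound in terms of the eigenvalues, but it does not identify the best noise for that particular $A$.
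\end{remark}

\subsection{Applications}

\subsubsection{An explicit bound on the predictive information}

\begin{corollary}
Let $(A,Q)$ be admissible and let the eigenvalues of $A$ be distinct. Then, for all $t>0$,
$$
 \cI(t)\le\frac12\log\frac{\det K_\infty}{\det K_t},\qquad\text{where}\quad
 K_t:=\left(\frac{1-e^{-t(\lambda_j+\bar\lambda_k)}}{\lambda_j+\bar\lambda_k}\right)_{j,k=1}^n .
$$
Equality holds if $\rank Q=1$.
\end{corollary}

\begin{proof}
Take $\hat A=A$ and $\hat Q=bb^T$ with a cyclic vector $b$. All coordinates of $b$ in an eigenbasis are non-zero. So the matrix $P$ of eigenvectors can be scaled to satisfy $b=P(1,\dots,1)^T$. Then $\hat\Sigma_t=PK_tP^*$, and Theorem \ref{main}(a) gives the claim.
\end{proof}

\begin{example}
Let all eigenvalues of $A$ equal $\lambda>0$. For the reference system we take a Jordan block, with $b$ such that the components of $e^{-\tau\hat A}b$ are $e^{-\lambda\tau}(-\tau)^j/j!$, $0\le j<n$. Then every admissible noise satisfies
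$$
 e^{-2\cI(t)}\ \ge\ \frac{\det\big(\int_0^{2\lambda t}u^{j+k}e^{-u}du\big)_{j,k=0}^{n-1}}{\det\big(\int_0^{\infty}u^{j+k}e^{-u}du\big)_{j,k=0}^{n-1}} .
$$
By Andr\'eief's identity, the right-hand side is the probability that the largest eigenvalue of a square complex Wishart matrix of size $n$ is at most $2\lambda t$. This eigenvalue is asymptotic to $4n$. Hence, for large $n$, every such system has forgotten its initial state by the time $(2+\varepsilon)n/\lambda$, and the constant $2$ is optimal. With independently forced modes, this happens already near $t=(\log n)/(2\lambda)$.
\end{example}

\subsubsection{Averages over the lead time}
Let $\nu$ be a finite positive measure on $[0,\infty)$, or a multiple of Lebesgue measure, and set
$$
 P_\nu:=\int_0^\infty e^{-tC}e^{-tC^T}d\nu(t).
$$
For a unit vector $q$, the number $q^TP_\nu q$ is the fraction of the variance of $q^Tx_t$ explained by $x_0$, integrated over $t$. The eigenvalues of $P_\nu$ therefore belong to the successive most predictable components of the system.

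\begin{corollary}
For every admissible pair, $s(P_\nu)\prec_w s(\hat P_\nu)$. Thus, for each $k$, rank-one noise maximizes the total predictability of the $k$ most predictable components.
\end{corollary}

\begin{proof}
Let $T$, $M$, and $f_t$ be as in the proof of Theorem \ref{main}, so that $e^{-tC}=f_t(T)$ and $e^{-t\hat C}=f_t(M)$. For finitely supported $\nu$ the claim is Theorem \ref{ineq}(b). The integrands are continuous and decay exponentially, so the general case follows by approximation.
\end{proof}

\subsubsection{Discrete time}
Consider a stationary autoregression $x_{k+1}=Tx_k+w_k$ with stable $T$, normalized to have identity covariance. The innovations have covariance $I-TT^T$, and the canonical correlations at lag $k$ are $s(T^k)$. Theorem \ref{ineq} with $f(z)=z^k$ shows that innovations of rank one are again extremal.

Next, let $P$ be an irreducible, aperiodic transition matrix on $n+1$ states with stationary law $\pi$. Its restriction $T$ to the functions of mean zero in $L^2(\pi)$ is a stable contraction. Hence
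$$
 \sum_{x,y}\pi(x)\pi(y)\left(\frac{P^k(x,y)}{\pi(y)}-1\right)^2=\|T^k\|_2^2\le\|M^k\|_2^2 .
$$
This bounds the mean $\chi^2$-distance to equilibrium in terms of the eigenvalues alone, without reversibility. For spectral bounds on Markov chains obtained from the functional calculus, see \cite{SRW}.

\section{The transfer function of a contraction}\label{sec4}

This section recalls a standard construction (see \cite{NF,AM}). Let $T$ be a stable contraction with defect $d$ and eigenvalues $\mu_1,\dots,\mu_n$. Choose $E\in\C^{d\times n}$ with $E^*E=I-T^*T$. The block column formed by $T$ and $E$ is an isometry, so it can be completed to a unitary matrix
$$
 U=\begin{pmatrix}T&F\\E&G\end{pmatrix}\in\C^{(n+d)\times(n+d)} .
$$

\begin{definition}
For $z\in\overline\D$ we set
$$
 \Omega(z):=E(I-zT)^{-1}\in\C^{d\times n},\qquad\Theta(z):=G+z\,\Omega(z)F\in\C^{d\times d},
$$
and
$$
 \beta(z):=\prod_{j=1}^n\frac{\bar\mu_j-z}{1-\mu_jz}\,.
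$$
\end{definition}

These functions are holomorphic near $\overline\D$. We write $d\sigma$ for the normalized arc length on $\partial\D$.

\begin{lemma}\label{transfer}
For $z,w\in\overline\D$ and $k\ge0$,
\begin{align}
 \int_{\partial\D}\bar\zeta^{\,k}\,\Omega(\zeta)^*\Omega(\zeta)\,d\sigma(\zeta)&=T^k,\label{moments}\\
 I-\Theta(z)\Theta(w)^*&=(1-z\bar w)\,\Omega(z)\Omega(w)^*,\label{kernel}\\
 \det\Theta(z)&=\beta(z)\det U .\label{detTheta}
\end{align}
In particular, $\Theta(\zeta)$ is unitary for $\zeta\in\partial\D$.
\end{lemma}

The proof is in the Appendix.

Now let $M$ be a model for $T$. For $M$ the construction has $d=1$ and the same function $\beta$. Denoting its function $\Omega$ by $\omega(z)\in\C^{1\times n}$, we obtain
\begin{align}
 \int_{\partial\D}\bar\zeta^{\,k}\,\omega(\zeta)^*\omega(\zeta)\,d\sigma(\zeta)&=M^k,\label{momentsM}\\
 1-\beta(z)\overline{\beta(w)}&=(1-z\bar w)\,\omega(z)\omega(w)^*.\label{kernelM}
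\end{align}
By \eqref{momentsM} with $k=0$, the $n$ entries of $\omega$ are orthonormal in $L^2(\sigma)$. Hence they are linearly independent, and the rows $\omega(z)$, $z\in\overline\D$, span $\C^{1\times n}$.

By \eqref{detTheta}, passing from $T$ to $M$ amounts to replacing $\Theta$ by its determinant. We therefore need to express the left-hand side of \eqref{kernelM} through that of \eqref{kernel}.

\section{The determinant in terms of antisymmetric tensors}\label{sec5}

For $R\in\C^{d\times d}$ and $J\subseteq\{1,\dots,d\}$, let $R_J$ consist of the columns of $R$ with indices in $J$, in increasing order. In particular, $I_J$ consists of columns of the identity matrix.

\begin{definition}\label{defxi}
Let $a=(J,K)$ run over all pairs of subsets of $\{1,\dots,d\}$ with $|J|+|K|=d-1$. We define the rows $\xi_a(R)\in\C^{1\times d}$ by
$$
 \xi_a(R)\,v:=\sqrt{\frac{|J|!\,|K|!}{d!}}\ \det\big[\,v,\ I_J,\ R_K\,\big],\qquad v\in\C^d .
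$$
\end{definition}

Up to signs and weights, these numbers are the coordinates of the antisymmetric tensors $v\wedge Re_{k_1}\wedge\dots\wedge Re_{k_m}$ of all orders $m+1\le d$. Exterior powers of transfer functions also appear in the Jordan model theory of contractions, see \cite{BV}.

\begin{prop}\label{detid}
Let $R,S\in\C^{d\times d}$.
\begin{enumerate}[(a)]
\item If $R$ is unitary, then $\sum_a\xi_a(R)^*\xi_a(R)=I$.
\item $\sum_a\xi_a(R)\,(I-RS^*)\,\xi_a(S)^*=1-\det R\ \overline{\det S}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $P_\tau:=(1-\tau)I+\tau RS^*$ for $0\le\tau\le1$. We first show that
\begin{equation}\label{adjugate}
 \sum_a\xi_a(S)^*\xi_a(R)=\int_0^1\adj(P_\tau)\,d\tau,
\end{equation}
where $\adj$ denotes the adjugate matrix (equal to $1$ if $d=1$).

For $u,v\in\C^d$ and $\varepsilon\in\R$, we have a factorization into matrices of size $d\times(2d+1)$:
$$
 P_\tau+\varepsilon vu^*=\big[\,\varepsilon v,\ \sqrt{1-\tau}\,I,\ \sqrt\tau\,R\,\big]\,\big[\,u,\ \sqrt{1-\tau}\,I,\ \sqrt\tau\,S\,\big]^* .
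$$
The determinant of the left-hand side is $\det P_\tau+\varepsilon\,u^*\adj(P_\tau)v$. We expand the determinant of the right-hand side by the Cauchy-Binet formula. The terms containing $\varepsilon$ are those in which the first column is selected. Comparing the coefficients of $\varepsilon$ gives
$$
 u^*\adj(P_\tau)v=\sum_{|J|+|K|=d-1}(1-\tau)^{|J|}\tau^{|K|}\det[v,I_J,R_K]\ \overline{\det[u,I_J,S_K]} .
$$
Since $\int_0^1(1-\tau)^{|J|}\tau^{|K|}d\tau=|J|!\,|K|!/d!$, integration yields \eqref{adjugate}.

If $S=R$ is unitary, then $P_\tau=I$ for all $\tau$, and (a) follows. By \eqref{adjugate} and Jacobi's formula, the left-hand side of (b) equals
$$
 \int_0^1\tr\big[\adj(P_\tau)(I-RS^*)\big]d\tau=-\int_0^1\frac{d}{d\tau}\det P_\tau\,d\tau=1-\det(RS^*).\qedhere
$$
\end{proof}

\begin{example}
Let $d=2$ and $P=RS^*$. The two terms in (b) with $K=\emptyset$ add up to $1-\frac12\tr P$. The two terms with $J=\emptyset$ add up to $\frac12\tr P-\det P$.
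\end{example}

\section{Comparison with the model}\label{sec6}

\subsection{Construction of the map $\Phi$}
The two parts of Proposition \ref{detid} give the two conditions in \eqref{kraus}. They are linked by a ``lurking isometry'' argument, as in \cite{AM}.

\begin{proof}[Proof of Theorem \ref{channel}]
For each index $a$ from Definition \ref{defxi}, define the row
$$
 \eta_a(z):=\xi_a(\Theta(z))\,\Omega(z)\in\C^{1\times n},\qquad z\in\overline\D .
$$
We use, in this order, \eqref{kernel}, Proposition \ref{detid}(b), \eqref{detTheta} with $|\det U|=1$, and \eqref{kernelM}:
\begin{align*}
 (1-z\bar w)\sum_a\eta_a(z)\eta_a(w)^*
 &=\sum_a\xi_a(\Theta(z))\big(I-\Theta(z)\Theta(w)^*\big)\xi_a(\Theta(w))^*\\
 &=1-\det\Theta(z)\,\overline{\det\Theta(w)}\\
 &=1-\beta(z)\overline{\beta(w)}=(1-z\bar w)\,\omega(z)\omega(w)^* .
\end{align*}
Hence
$$
 \sum_a\eta_a(z)\eta_a(w)^*=\omega(z)\omega(w)^*
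$$
for $z,w\in\D$, and by continuity for $z,w\in\overline\D$.

This says that the rows $\omega(z)$ have the same mutual inner products as the concatenated rows $(\eta_a(z))_a$. Since the former span $\C^{1\times n}$, the assignment $\omega(z)\mapsto(\eta_a(z))_a$ extends to a linear isometry on $\C^{1\times n}$. We write it as right multiplication by a block row $(V_a)_a$. Then
\begin{equation}\label{defV}
 \eta_a(z)=\omega(z)V_a\qquad\text{and}\qquad\sum_aV_aV_a^*=I .
\end{equation}

For $\zeta\in\partial\D$ the matrix $\Theta(\zeta)$ is unitary. Thus \eqref{defV} and Proposition \ref{detid}(a) give
$$
 \sum_aV_a^*\,\omega(\zeta)^*\omega(\zeta)\,V_a=\sum_a\eta_a(\zeta)^*\eta_a(\zeta)=\Omega(\zeta)^*\Omega(\zeta).
$$
We multiply by $\bar\zeta^{\,k}$ and integrate over $\partial\D$. By \eqref{momentsM} and \eqref{moments}, the result is $\sum_aV_a^*M^kV_a=T^k$. This proves \eqref{kraus}.

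The case $k=0$ shows that $\Phi$ is unital, and \eqref{defV} shows that it preserves the trace. Finally, let $q$ be the Hermite interpolation polynomial of $f$ at the zeros of the common characteristic polynomial. Then $\Phi(f(M))=\Phi(q(M))=q(T)=f(T)$.
\end{proof}

\subsection{Singular value estimates}
The following properties of doubly stochastic maps are well known (see, e.g., \cite{An}). We include the short proof.

\begin{lemma}\label{ds}
Let $\Phi(Z)=\sum_aV_a^*ZV_a$ with $\sum_aV_a^*V_a=\sum_aV_aV_a^*=I$. Then, for all $Z\in\C^{n\times n}$, we have $s(\Phi(Z))\prec_ws(Z)$ and
\begin{equation}\label{schwarz}
 \Phi(Z^*Z)-\Phi(Z)^*\Phi(Z)=\sum_a\big(ZV_a-V_a\Phi(Z)\big)^*\big(ZV_a-V_a\Phi(Z)\big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Phi(Z)$ is the compression of $Z\oplus\dots\oplus Z$ by an isometry, so $\Phi$ contracts the operator norm. The same holds for its adjoint $Z\mapsto\sum_aV_aZV_a^*$. By duality, $\Phi$ also contracts the trace norm. The first claim now follows from the formula
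$$
 \sum_{j=1}^ks_j(Z)=\min\big\{\|Z'\|_1+k\|Z''\|:\ Z=Z'+Z''\big\},
$$
see \cite[Proposition IV.2.3]{Bh}. Identity \eqref{schwarz} is obtained by expanding its right-hand side.
\end{proof}

The determinant inequality needs one more lemma.

\begin{lemma}\label{intertwiner}
Let $T$ be a stable contraction, $M$ a model for $T$, and $v$ a unit eigenvector of $T$. Then there is $Y\in\C^{n\times n}$ with
$$
 YT=MY,\qquad\|Y\|\le1,\qquad|Yv|=1 .
$$
\end{lemma}

\begin{proof}
Let $Tv=\mu v$. Since $|Ev|^2=1-|\mu|^2>0$, we can set $e:=Ev/|Ev|$.

By Cramer's rule, the entries of $e^*\Omega(z)$ and of $\omega(z)$ have the form $q(z)/\prod_j(1-\mu_jz)$ with a polynomial $q$ of degree less than $n$. These functions form a space of dimension $n$, and the entries of $\omega$ are a basis of it. Hence $e^*\Omega(z)=\omega(z)Y$ for some matrix $Y$.

The operation $h(z)\mapsto(h(z)-h(0))/z$ sends $\Omega(z)$ to $\Omega(z)T$ and $\omega(z)$ to $\omega(z)M$. Therefore $\omega(z)YT=\omega(z)MY$ for all $z$, i.e.\ $YT=MY$. By \eqref{momentsM} and \eqref{moments},
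$$
 |Yu|^2=\int_{\partial\D}|e^*\Omega(\zeta)u|^2d\sigma\le\int_{\partial\D}|\Omega(\zeta)u|^2d\sigma=|u|^2,\qquad u\in\C^n .
$$
Equality holds for $u=v$, because $\Omega(\zeta)v=Ev/(1-\mu\zeta)$ is a multiple of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\Phi$ be the map from Theorem \ref{channel}.

(a) Apply Lemma \ref{ds} to $Z=f(M)$.

(b) Identity \eqref{schwarz} with $Z=f_l(M)^*$ gives $0\le H(T)\le\Phi(H(M))$. Hence $s_j(H(T))\le s_j(\Phi(H(M)))$ for all $j$, and Lemma \ref{ds} applies.

(c) We use induction on $n$. For $n=1$ we have $T=M$. Let $n\ge2$. After adding a constant function $\varepsilon>0$ to the list $f_1,\dots,f_r$, and letting $\varepsilon\to0$ at the end, we may assume that $H(T)$ and $H(M)$ are invertible.

Take $v$ and $Y$ as in Lemma \ref{intertwiner}. Then $w:=Yv$ is a unit eigenvector of $M$ with the same eigenvalue as $v$, and
$$
 YH(T)Y^*=\sum_lf_l(M)\,YY^*f_l(M)^*\le H(M).
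$$
For a positive definite matrix $B$ we have $v^*B^{-1}v=\max_u\,(2\operatorname{Re}u^*v-u^*Bu)$. Taking $B=H(T)$ and restricting $u$ to vectors of the form $Y^*u'$, we obtain
\begin{equation}\label{pivot}
 v^*H(T)^{-1}v\ \ge\ w^*H(M)^{-1}w .
\end{equation}

Let $\Pi:\C^n\to v^\perp$ be the orthogonal projection, and set $T':=\Pi T\Pi^*$. As $v$ is an eigenvector, $\Pi T=T'\Pi$. Consequently,
$$
 H(T')=\Pi H(T)\Pi^*\qquad\text{and}\qquad I-T'T'^*=\Pi(I-TT^*)\Pi^* .
$$
Define $M'$ on $w^\perp$ in the same way. Then $T'$ and $M'$ are stable contractions with the same characteristic polynomial. The second identity, written for $M$, shows that $M'$ has defect one. By Cramer's rule, \eqref{pivot} reads
$$
 \frac{\det H(T')}{\det H(T)}\ \ge\ \frac{\det H(M')}{\det H(M)}\,.
$$
The induction hypothesis gives $\det H(T')\le\det H(M')$, and (c) follows.

(d) For $p\ge1$ use (a) and \eqref{convex}. For $0<p<1$, apply (c) to the two functions $1$ and $\sqrt\tau f$ with $\tau>0$:
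$$
 \sum_j\log\big(1+\tau s_j(f(T))^2\big)\le\sum_j\log\big(1+\tau s_j(f(M))^2\big).
$$
It remains to integrate, using $\int_0^\infty\log(1+\tau s^2)\,\tau^{-1-p/2}d\tau=c_p\,s^p$ with a constant $0<c_p<\infty$.

(e) If $T$ has defect one, then $T$ is a model for $M$, and (a) holds in both directions.

Conversely, assume $\|f(T)\|_2=\|f(M)\|_2$. For $Z=f(M)$ and for $Z=f(M)^*$, the left-hand side of \eqref{schwarz} then has trace zero. Hence, for all $a$,
$$
 f(M)V_a=V_af(T)\qquad\text{and}\qquad f(M)^*V_a=V_af(T)^* .
$$
By assumption, $f$ has a holomorphic inverse near the image of the spectrum. Interpolating this inverse, we find one polynomial $q$ with $q(f(M))=M$ and $q(f(T))=T$. Therefore $MV_a=V_aT$ and $M^*V_a=V_aT^*$. It follows that
$$
 \Phi\big((I-M^*M)^k\big)=(I-T^*T)^k,\qquad k\ge0 .
$$
Taking traces, we see that $I-M^*M$ and $I-T^*T$ have the same eigenvalues. So $T$ has defect one.
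\end{proof}

\subsection{Return to the stochastic system}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the normalized drift \eqref{normalized}, and set $T:=(I-C)(I+C)^{-1}$. The eigenvalues $(1-\lambda_j)/(1+\lambda_j)$ of $T$ lie in $\D$, and
$$
 I-T^*T=2\,(I+C^T)^{-1}(C+C^T)(I+C)^{-1} .
$$
By \eqref{normalized}, $T$ is a stable contraction of defect $\rank Q$. The matrix $M$ obtained in the same way from $\hat C$ is therefore a model for $T$. With
$$
 f_t(z):=\exp\Big(-t\,\frac{1-z}{1+z}\Big)
$$
we have $e^{-tC}=f_t(T)$ and $e^{-t\hat C}=f_t(M)$.

The inequalities in (a) and (b) are now parts (a) and (d) of Theorem \ref{ineq}. Conjecture \ref{conj} follows from \eqref{convex}, since $\rho^2$ and $-\log(1-\rho^2)$ are convex and increasing on $[0,1)$.

We turn to (c). If $\rank Q=1$, then (a) holds in both directions. So $\rho(t)=\hat\rho(t)$, and $\cI(t)=\hat\cI(t)$. Next, by (b), every term of the series
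$$
 \hat\cI(t)-\cI(t)=\sum_{m\ge1}\frac1{2m}\Big(\sum_j\hat\rho_j(t)^{2m}-\sum_j\rho_j(t)^{2m}\Big)
$$
is non-negative. Hence $\cI(t)=\hat\cI(t)$ implies $\cS(t)=\hat\cS(t)$. This last equality means $\|f_t(T)\|_2=\|f_t(M)\|_2$. The derivative $f_t'$ has no zeros in $\D$, and $f_t$ is injective on the spectrum of $T$ because $t$ is not resonant. Theorem \ref{ineq}(e) then gives $\rank Q=1$.
\end{proof}

\section{Second quantization}\label{sec7}

Canonical correlations describe the prediction of linear observables. Nonlinear observables are governed by the Fokker-Planck equation of \eqref{SDE},
$$
 \partial_tg=-Lg:=\operatorname{div}\Big(\frac12Q\nabla g+Ay\,g\Big).
$$
Let $g_\infty$ be the centered Gaussian density with covariance $\Sigma$. We denote by $\mathcal P_t$ the restriction of $e^{-tL}$ to the orthogonal complement of $g_\infty$ in $L^2(\R^n,g_\infty^{-1})$.

We use the following result from \cite[Theorem 1]{CG} and \cite[Sections 6 and 7]{ASS}: the operator $\mathcal P_t$ is unitarily equivalent to the direct sum, over $m\ge1$, of the tensor powers $(e^{-tC})^{\otimes m}$ acting on the symmetric tensors of order $m$. Inserting the singular value decomposition of $e^{-tC}$, we see that the singular values of $\mathcal P_t$ are the monomials
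\begin{equation}\label{monomials}
 \rho(t)^\alpha=\rho_1(t)^{\alpha_1}\cdots\rho_n(t)^{\alpha_n},\qquad\alpha\in\N_0^n\setminus\{0\}.
\end{equation}
The largest of them is the propagator norm $\|\mathcal P_t\|=\rho_1(t)$ determined in \cite{ASS}. The next lemma, proved in the Appendix, handles all the others.

\begin{lemma}\label{fock}
Let $a,b\in(0,1)^n$ with $a\prec_wb$. Then $(a^\alpha)_{\alpha\ne0}\prec_w(b^\alpha)_{\alpha\ne0}$.
\end{lemma}

\begin{theorem}
Let $(A,Q)$ be admissible and $t>0$. Then the singular values of $\mathcal P_t$ are weakly majorized by those of $\hat{\mathcal P}_t$. Moreover, for every $p>0$,
$$
 \tr|\mathcal P_t|^p\le\tr|\hat{\mathcal P}_t|^p=\prod_{j=1}^n\frac1{1-\hat\rho_j(t)^p}-1 .
$$
\end{theorem}

\begin{proof}
The first claim follows from \eqref{monomials}, Theorem \ref{main}(a), and Lemma \ref{fock}. Summing the geometric series in \eqref{monomials}, we get
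$$
 \log\big(1+\tr|\mathcal P_t|^p\big)=-\sum_j\log\big(1-\rho_j(t)^p\big)=\sum_{m\ge1}\frac1m\sum_j\rho_j(t)^{mp}.
$$
Theorem \ref{main}(b) applies to each inner sum.
\end{proof}

Thus, among all Fokker-Planck equations whose linear drift has the given eigenvalues, those with diffusion of rank one have the largest propagator in every unitarily invariant norm. For $p=2$, the trace above is the $\chi^2$-distance of the transition density from $g_\infty$, averaged over a stationary initial state.

\appendix
\section{Deferred proofs}

\begin{proof}[Proof of Lemma \ref{transfer}]
Since $\Omega(\zeta)=\sum_{l\ge0}\zeta^lET^l$, the integral in \eqref{moments} equals
$$
 \sum_{l\ge0}(T^*)^l(I-T^*T)\,T^{l+k}=T^k .
$$
Here the series telescopes, and $T^l\to0$.

From $\Omega(z)=E+z\Omega(z)T$ and the definition of $\Theta$ we obtain
$$
 \big[\,z\Omega(z),\ I\,\big]\,U=\big[\,\Omega(z),\ \Theta(z)\,\big].
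$$
We multiply this identity by its adjoint, taken at the point $w$. As $U$ is unitary,
$$
 z\bar w\,\Omega(z)\Omega(w)^*+I=\Omega(z)\Omega(w)^*+\Theta(z)\Theta(w)^*,
$$
which is \eqref{kernel}.

Finally, $UU^*=I$ gives
$$
 \begin{pmatrix}I-zT&-zF\\E&G\end{pmatrix}U^*=\begin{pmatrix}T^*-zI&E^*\\0&I\end{pmatrix}.
$$
The Schur complement of $I-zT$ in the first matrix is $\Theta(z)$. Taking determinants yields
$$\det(I-zT)\,\det\Theta(z)\,\overline{\det U}=\det(T^*-zI),$$
which is \eqref{detTheta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fock}]
Let $\varphi\in C^1([0,\infty))$ be convex and non-decreasing, and let $m\ge1$. The function $\Psi(x):=\sum_{|\alpha|=m}\varphi(x^\alpha)$ on $[0,\infty)^n$ is symmetric and non-decreasing in each variable. We claim that it is Schur-convex. By the Schur-Ostrowski criterion \cite[3.A.4]{MOA}, it suffices to show $(\partial_1-\partial_2)\Psi\ge0$ for $x_1\ge x_2$.

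We group the terms of $\Psi$ according to $(\alpha_3,\dots,\alpha_n)$. Each group has the form $\sum_{j=0}^l\varphi(\kappa x_1^{l-j}x_2^j)$, where $\kappa\ge0$ does not depend on $x_1,x_2$. The numbers $c_j:=\kappa\varphi'(\kappa x_1^{l-j}x_2^j)$ are non-negative and non-increasing in $j$. Applying $\partial_1-\partial_2$ to the group gives
$$
 \sum_{j=0}^{l-1}\big[(l-j)c_j-(j+1)c_{j+1}\big]x_1^{l-1-j}x_2^j\ \ge\ \sum_{j=0}^{l-1}(l-1-2j)\,c_j\,x_1^{l-1-j}x_2^j .
$$
The products $c_jx_1^{l-1-j}x_2^j$ are non-increasing in $j$. Pairing $j$ with $l-1-j$ shows that the last sum is non-negative, which proves the claim.

A non-decreasing Schur-convex function preserves $\prec_w$ \cite[3.A.8]{MOA}, so $\Psi(a)\le\Psi(b)$. By approximation, this also holds for $\varphi(x)=(x-c)_+$ with $c\ge0$. Summing over $m$, we obtain
$$
 \sum_{\alpha\ne0}(a^\alpha-c)_+\le\sum_{\alpha\ne0}(b^\alpha-c)_+\qquad\text{for all }c\ge0 .
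$$
The sum of the $k$ largest entries of a summable non-negative family $(u_\alpha)$ equals $\min_{c\ge0}\big[kc+\sum_\alpha(u_\alpha-c)_+\big]$. The lemma follows.
\end{proof}

\end{document}
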